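\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}

\title[Symmetry and long time behavior with nonlinear potentials]{Symmetry of equilibria and long time behavior of aggregation-diffusion models with nonlinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aggregation-diffusion equations, nonlinear Riesz potential, radial symmetry, convergence to equilibrium}
\subjclass[2020]{35B40, 35B06, 35R11}

\begin{document}

\begin{abstract}
We study a porous medium equation with an attractive drift generated by the nonlinear $(s,p)$ Riesz potential. We prove that every stationary state is radially nonincreasing up to translation, for all values of the parameters. Throughout the diffusion dominated regime we construct global weak solutions. If $sp>N-1$, we show that every such solution keeps its mass confined and approaches the set of radial stationary states with the same mass and barycenter. No symmetry or smallness of the datum is required. For data of negative energy the same holds in a second range, which contains all $p$ close to $1$ for every $N$ and $s$.
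\end{abstract}

\maketitle
\begin{center}\begin{minipage}{12cm}\small\tableofcontents\end{minipage}\end{center}

\section{Introduction}

This paper concerns the equilibria and the long time behavior of the equation
\begin{equation}\label{evolution}
\partial_t\rho=\Delta\rho^m-\chi\dv(\rho\,\nabla\mathcal K_{s,p}(\rho))\qquad\mbox{in }(0,+\infty)\times\R^N,
\end{equation}
where $\rho\ge0$ is a density, $m>1$ and $\chi>0$. The attraction is produced by the nonlinear Riesz potential of Maz'ya and Havin \cite{MH},
\[
\mathcal K_{s,p}(\rho)=K\ast(K\ast\rho)^{p'-1},\qquad K(x)=c_{N,s/2}\,|x|^{s-N},\qquad 1<p<\infty,\quad 0<sp<N,
\]
with $K$ the kernel of $(-\Delta)^{-s/2}$. For $p=2$ the potential is $(-\Delta)^{-s}\rho$, and \eqref{evolution} is a Keller-Segel model with degenerate diffusion. The equation is the Wasserstein gradient flow of the free energy
\[
\mathcal F(\rho)=\frac1{m-1}\int_{\R^N}\rho^m-\frac\chi{p'}\int_{\R^N}(K\ast\rho)^{p'},
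\]
which we consider on the class $\mathcal Y_M$ of densities in $L^1_+\cap L^m$ with mass $M$ and barycenter $0$. Under the dilations $\rho^\lambda(x)=\lambda^N\rho(\lambda x)$ its two terms scale as $\lambda^{N(m-1)}$ and $\lambda^{N(m_c-1)}$, where
\[
m_c:=p'-\frac{sp'}N.
\]
In the \emph{diffusion dominated regime} $m>m_c$, all solutions are expected to settle down to a radial equilibrium. Two facts are needed to prove this: stationary states must be radial, and mass must not escape to infinity. The second does not follow from the energy bound, since pieces of a density can be moved arbitrarily far apart at a finite cost.

For linear potentials, radial symmetry was established by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} through Brock's continuous Steiner symmetrization \cite{Br}. It was extended in \cite{CHMV} to all Riesz kernels, for $m>m_c$ and under a priori regularity assumptions. Uniqueness of radial states is treated in \cite{CCH,CGHMV,DYY}. Convergence to equilibrium is known for the logarithmic kernel in the plane \cite{CHVY} and for radial solutions with Newtonian attraction \cite{KY}. For nonsingular potentials that stay bounded at infinity, Shu \cite{Shu1} obtained it on the line, for even data below an energy threshold; see \cite{Shu2} for tightness of radial solutions in the plane. The case of Riesz kernels is listed as an open problem in \cite{CHMV}.

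The model with $p\ne2$ was introduced by Bozzola and Mainini \cite{BM1}. They obtained radial stationary states from extremals of Hardy-Littlewood-Sobolev (HLS) inequalities, and asked whether all stationary states are radial. In \cite{BM2} they constructed global solutions for certain parameters with $m\ge2$ and $s\le1$, and posed the problem of showing that radial states describe the long time behavior. We solve the first problem, and we solve the second one in the ranges stated below.

\section{Main results}

\subsection{Radial symmetry of stationary states}
We write $q:=p'$, $p_s^*:=Np/(N-sp)$, and we attach to a density $\rho$ the fields
\[
u:=K\ast\rho,\qquad g:=u^{q-1},\qquad\Phi:=K\ast g=\mathcal K_{s,p}(\rho).
\]
When $s$ is small, the product $\rho\nabla\Phi$ has no obvious meaning. We therefore use a symmetrized form of the force, as is customary for linear potentials. For a $C^1$ vector field $\zeta$ with bounded gradient, let
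\begin{align*}
\mathcal B_\rho(\zeta)&:=\iint(\zeta(x)-\zeta(y))\cdot\nabla K(x-y)\,\rho(x)\,g(y)\,dx\,dy+\frac1q\int u^q\dv\zeta,\\
\mathcal T_\rho(\zeta)&:=\int\rho^m\dv\zeta+\chi\,\mathcal B_\rho(\zeta).
\end{align*}
Since $|z||\nabla K(z)|=(N-s)K(z)$, these integrals converge absolutely if $\rho\in L^m$ and $u\in L^q$. For smooth $\rho$ we have $\mathcal B_\rho(\zeta)=\int\rho\,\zeta\cdot\nabla\Phi$, because $g\nabla u=\nabla u^q/q$.

A \emph{stationary state} is a nonzero $\rho\in L^1_+\cap L^m$ such that $\mathcal T_\rho(\zeta)=0$ for every $\zeta\in C_c^\infty$. If $m\le(p_s^*)'$ we also require $\rho\in L^\infty$, so that $u\in L^q$ in all cases.

\begin{theorem}\label{main1}
Let $1<p<\infty$, $0<sp<N$ and $m>1$. Every stationary state $\rho$ is continuous and, up to translation, radially nonincreasing. It satisfies
\begin{equation}\label{EL}
m'\rho^{m-1}=\big(\chi\,\mathcal K_{s,p}(\rho)-\mathcal Q\big)_+\quad\mbox{in }\R^N,\qquad \mathcal Q=(p_s^*-m')\,\frac{\|\rho\|_m^m}{\|\rho\|_1}.
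\end{equation}
Its support is compact if $m>(p_s^*)'$, and it is $\R^N$ if $m=(p_s^*)'$. If $m<(p_s^*)'$, there are no stationary states of finite mass in the above sense.
\end{theorem}

\subsection{Asymptotic behavior as $t\to+\infty$}
Let $m>m_c$, and recall that $m_c>(p_s^*)'$. A \emph{weak solution} of \eqref{evolution} is a narrowly continuous curve $(\rho_t)_{t\ge0}$ in $L^1_+\cap L^m$, with constant mass and finite second moments, that has the following two properties.
\begin{itemize}
\item There is a field $v$ with $\int_0^\infty\!\int\rho_t|v_t|^2<\infty$ such that
\begin{equation}\label{weak}
\partial_t\rho+\dv(\rho v)=0,\qquad\int\rho_t\,v_t\cdot\zeta=\mathcal T_{\rho_t}(\zeta)\quad\mbox{for a.e. $t$ and all }\zeta\in C_c^\infty.
\end{equation}
\item For $t'=0$ and for a.e. $t'>0$, we have $\mathcal F(\rho_t)\le\mathcal F(\rho_{t'})$ for all $t\ge t'$.
\end{itemize}
We denote by $\mathcal S_M$ the set of stationary states in $\mathcal Y_M$. By Theorem \ref{main1}, they are radially nonincreasing and compactly supported.

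\begin{theorem}\label{main2}
Let $1<p<\infty$, $0<sp<N$ and $m>m_c$. Let $\rho_0\in\mathcal Y_M$ have finite second moment. Then a weak solution starting from $\rho_0$ exists. Assume in addition one of the conditions
\begin{align}
&sp>N-1,\tag{H1}\label{H1}\\
&sp\le N-1,\qquad sp'>(N-s)\Big(N-1-\frac{N-1-sp}{(p-1)(m-1)}\Big),\qquad\mathcal F(\rho_0)<0.\tag{H2}\label{H2}
\end{align}
Then there is $C>0$ such that every weak solution starting from $\rho_0$ satisfies
\begin{equation}\label{confinement}
\sup_{t\ge0}\int_{|x|>R}|x|\,\rho_t\,dx\le\frac CR\qquad\mbox{for every }R>0,
\end{equation}
and
\begin{equation}\label{convergence}
\lim_{t\to+\infty}\ \inf_{\bar\rho\in\mathcal S_M}\big(\|\rho_t-\bar\rho\|_1+\|\rho_t-\bar\rho\|_m\big)=0.
\end{equation}
\end{theorem}

Condition \eqref{H1} allows every $m>m_c$, and it always holds if $N=1$. The middle inequality in \eqref{H2} holds for every $m>m_c$ when $sp'>(N-1)(N-s)$, hence for $p$ close to $1$ in any dimension. It also holds for $m$ close to $m_c$ when $p<2-s/N$. If $(N-s)^2<N$, the two conditions together cover all $p$ and all $m>m_c$. This includes the planar three-body model of \cite{BM2}, where $s=2/3$ and $p=3/2$. Negative energy does not mean closeness to equilibrium: every sufficiently spread out dilation of a given datum has negative energy. We show that every limit of the Jordan-Kinderlehrer-Otto (JKO) scheme \cite{JKO} is a weak solution, so the theorem applies to the solutions of \cite{BM2} in these ranges.

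Both proofs rest on slicing the \emph{dual field} $g$ into intervals, in the manner of continuous Steiner symmetrization. Slicing $\rho$ as well turns the virial identity into an integral of nonnegative terms, which gives Theorem \ref{main1}. Slicing $g$ alone shows that the force across any hyperplane is attractive, although the interaction is not pairwise. Confinement then comes from a maximum principle for the convex moments $\int|x\cdot e-a|\rho_t\,dx$. Convex moments were used for tightness in \cite{Shu1}, and a maximum principle for the radial mass function in \cite{KY}. Where a moment touches our barrier, thin slabs around the hyperplane $\{x\cdot e=a\}$ carry little mass. This does not yet bound the pressure $\rho^m$ on the hyperplane, and we remove that term by means of a corrector built from the heat semigroup.

Some questions are not settled here. We do not prove confinement outside \eqref{H1} and \eqref{H2}; in particular, the Newtonian model in $\R^3$ lies on the boundary of \eqref{H1} and is not covered. We also do not prove that $\mathcal S_M$ is a single point. Whenever it is (for $p=2$ see \cite{CCH,CGHMV,DYY}), \eqref{convergence} says that $\rho_t$ converges to the minimizer of $\mathcal F$ found in \cite{BM1}.

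\section{Preliminaries}

\subsection{Notation and functional framework}
We write $x=(x_1,x')$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
\[
\kappa:=N(m_c-1)=(N-s)q-N=(N-sp)(q-1),\qquad\beta:=\frac{\kappa+1}q=N-s-\frac{N-1}q.
\]
Thus $q(\beta-1)=(N-1-sp)(q-1)$, and \eqref{H1} is equivalent to $\beta<1$.

By truncation and mollification, the identities defining stationary states and weak solutions extend to all $C^1$ fields $\zeta$ with bounded gradient. Constant fields show that the barycenter is conserved. Weak solutions satisfy $W_2(\rho_{t_1},\rho_{t_2})\le\int_{t_1}^{t_2}\|v_t\|_{L^2(\rho_t)}dt$, see \cite[Theorem 8.3.1]{AGS}.

Let $P_\theta=e^{\theta\Delta}$ be the heat semigroup and $\mathsf M$ the Hardy-Littlewood maximal operator. We use the pointwise inequality (see \cite{Ha})
\begin{equation}\label{maximal}
|\zeta(x)-\zeta(y)|\le C|x-y|\big(\mathsf M|\nabla\zeta|(x)+\mathsf M|\nabla\zeta|(y)\big),
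\end{equation}
in which balls of radius at most $2|x-y|$ suffice. We also use Carleson's embedding \cite[Chapter II, \S2]{St}: if $\xi_\theta(x)\ge0$ and $\int_0^{R^2}\!\int_{B_R(x)}\xi_\theta\le CR^N$ for all balls, then
\begin{equation}\label{carleson}
\int_0^\infty\!\!\int|P_{2\theta}\varphi|^r\,\xi_\theta\,dx\,d\theta\le C_r\|\varphi\|_r^r,\qquad1<r<\infty.
\end{equation}
Finally, for $\varphi\in C_c^\infty$ and $\theta>0$, the field $\zeta=-\int_0^\theta\nabla P_{\theta'}\varphi\,d\theta'$ satisfies
\begin{equation}\label{testfield}
\dv\zeta=\varphi-P_\theta\varphi,\qquad\|\nabla\zeta\|_l\le C\|\varphi\|_l,\qquad\|\zeta\|_\infty\le C\theta^{\frac12-\frac N{2l}}\|\varphi\|_l.
\end{equation}
The second bound is the Calder\'on-Zygmund inequality, valid for $1<l<\infty$. The third holds for $l>N$.

\subsection{Basics on Riesz potentials}
\begin{lemma}\label{lm:hls}
Let $1\le r<N/(sp)$ and $1/\alpha=1/(qr)+s/N$. Then
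\begin{equation}\label{hls}
\|\rho\,\Phi+u^q\|_r\le C\|\rho\|_\alpha^q\le C\|\rho\|_1^{sq/N}\|\rho\|_{rm_c}^{m_c}.
\end{equation}
Moreover, for every $1<r<\infty$,
\begin{equation}\label{Bbound}
|\mathcal B_\rho(\zeta)|\le C\|\nabla\zeta\|_{r'}\|\rho\,\Phi+u^q\|_r.
\end{equation}
\end{lemma}
\begin{proof}
The HLS inequality gives $\|u\|_{qr}\le C\|\rho\|_\alpha$. It also bounds the norm of $\Phi$ with exponent $(\frac1{pr}-\frac sN)^{-1}$ by $C\|g\|_{pr}=C\|u\|_{qr}^{q-1}$. H\"older's inequality and interpolation yield \eqref{hls}. Estimate \eqref{Bbound} follows from \eqref{maximal} and the maximal theorem.
\end{proof}

In particular, if $m>m_c$ then $\mathcal F(\rho)\ge c\|\rho\|_m^m-C$ on densities of given mass.

\begin{lemma}\label{lm:cont}
Let $m>m_c$ and let $(\rho_n)$ be bounded in $L^1_+\cap L^m$. If $\rho_n\to\rho$ narrowly, then $u_n\to u$ in $L^q$. If $\sup_x\int_{B_1(x)}\rho_n\to0$, then $u_n\to0$ in $L^q$.
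\end{lemma}
\begin{proof}
Take $(p_s^*)'<\alpha<\min\{m,q\}$ and $1/b=1+1/q-1/\alpha$, so that $1<b<N/(N-s)<q$. Then $K$ is the sum of a kernel in $C_c$, a kernel arbitrarily small in $L^b$, and a kernel arbitrarily small in $L^q$. Both claims are clear for the first kernel, and Young's inequality handles the other two.
\end{proof}

Given $\delta>0$, we split $K=K_0+K_1$, where $K_0$ is $K$ times a smooth radial cutoff with values in $[0,1]$, equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. We set $u_i=K_i\ast\rho$. For bounded $\zeta$, the part of the double integral in $\mathcal B_\rho(\zeta)$ due to $K_1$ equals
\begin{equation}\label{farpart}
\int\zeta\cdot\big(\rho\,\nabla K_1\ast g+g\,\nabla u_1\big).
\end{equation}

\subsection{Chords}
Let $w\ge0$ be lower semicontinuous, with superlevel sets of finite measure. A \emph{chord} of $w$ at height $h>0$ is a connected component $J$ of $\{w>h\}\cap(\R\times\{x'\})$. Summing over the components and integrating in $dx'\,dh$ defines a measure $\nu_w$ on chords. By the layer cake formula,
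\[
\int\Big(\int_J\varphi(y,h)\,dy_1\Big)d\nu_w(J)=\int_{\R^N}\int_0^{w(y)}\varphi(y,h)\,dh\,dy.
\]
Almost every chord is a bounded open segment. We denote its length by $|J|$, its left and right endpoints by $J^-,J^+\in\R^N$, and the first coordinate of its midpoint by $c_J$. We have $w(J^\pm)\le h$, with equality if $w$ is continuous. For $\rho\ge0$ the field $g$ is lower semicontinuous, and $u=g^{p-1}$.

\section{Stationary states}

\subsection{Regularity properties}
\begin{lemma}\label{lm:reg}
Let $\rho$ be a stationary state. Then $\rho$, $u$ and $\Phi$ are continuous, $\Phi$ vanishes at infinity, and $m'\rho^{m-1}-\chi\Phi$ is locally constant in $\Omega:=\{\rho>0\}$.
\end{lemma}
\begin{proof}
{\bf Step 1: $\rho\in L^\alpha$ for every finite $\alpha$.} We may assume $m>(p_s^*)'$. By \eqref{testfield} and \eqref{Bbound}, if $\rho\Phi+u^q\in L^r$ with $1<r<\infty$, then $\rho^m-P_1\rho^m\in L^r$, and so $\rho\in L^{mr}$. Suppose that $\alpha_*:=\sup\{\alpha:\rho\in L^\alpha\}\ge m$ is finite.

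If $\alpha_*\le N/(sp)$, we apply \eqref{hls} with $\alpha\nearrow\alpha_*$. The ratio $mr/\alpha=m/(q(1-s\alpha/N))$ has a limit not smaller than $m/(q(1-sm/N))$. This number exceeds $1$ because $m>(p_s^*)'$, a contradiction. If $N/(sp)<\alpha<\alpha_*$, then $u\in L^{q\alpha}$ and $g\in L^p\cap L^{p\alpha}$, so that $\Phi$ is bounded. Hence $\rho\in L^{m\alpha}$, which again is a contradiction as $\alpha\nearrow\alpha_*$.

Fix $0<\eps<\min\{s,1\}$. It follows that $u$ and $\Phi$ are in $C^{0,\eps}(\R^N)$ and vanish at infinity. Since $u>0$, the functions $g$ and $u^q$ are locally as regular as $u$.

\smallskip\noindent
{\bf Step 2: continuity.} In the part of $\mathcal B_\rho(\zeta)$ due to $K_0$, write $\zeta(x)-\zeta(y)$ as an integral of $\nabla\zeta$ along the segment joining $y$ to $x$. Taking gradients as test fields, we find that $\Pi:=\rho^m+\frac\chi qu^q$ solves
\begin{equation}\label{elliptic}
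\Delta\Pi=-\chi\dv\dv\int_0^1\Sigma_t\,dt+\chi\dv W.
\end{equation}
Here $W$ is the field in brackets in \eqref{farpart}, which is in $L^\alpha_{\rm loc}$ for all finite $\alpha$, and
\[
\Sigma_t(x)=\int\Gamma_x(z)\,\rho(x+tz)\,dz,\qquad\Gamma_x(z):=g(x-(1-t)z)\,\nabla K_0(z)\otimes z.
\]
If $\eps+N/\alpha<\min\{s,1\}$, then $\|\Gamma_x(\cdot-w)-\Gamma_x\|_{\alpha'}\le C|w|^\eps$, uniformly in $t$ and locally uniformly in $x$. The same holds in $L^1$. Now
\begin{equation}\label{increment}
\Sigma_t(x+y)-\Sigma_t(x)=\int(\Gamma_{x+y}-\Gamma_x)(z)\,\rho(x+y+tz)\,dz+Z(y)-Z(0),
\end{equation}
where $Z(y)=\int\Gamma_x(z)\rho(x+y+tz)\,dz=\int\Gamma_x(z-y/t)\rho(x+tz)\,dz$. By H\"older's inequality, \eqref{increment} is bounded by $Ct^{-\eps-N/\alpha}|y|^\eps$, which is integrable in $t$. Interior Schauder estimates for \eqref{elliptic} give $\rho^m\in C^{0,\eps}_{\rm loc}(\R^N)$.

\smallskip\noindent
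{\bf Step 3: the equation in $\Omega$.} Suppose that $\rho\in C^{0,\gamma}_{\rm loc}(\Omega)$ and $\gamma+\eps<1$. Then $u,g\in C^{0,\gamma+\eps}_{\rm loc}(\Omega)$. We work near a point of $\Omega$ and take $\delta$ small. The integral in \eqref{increment} is $O(|y|^{\gamma+\eps})$. In a second difference of $Z$ with step $w$ we may put one difference on $\Gamma_x$ and one on $\rho$, and we get the bound $Ct^{-\eps}|w|^{\gamma+\eps}$. Thus the local $C^{0,\gamma+\eps}$ norms of $Z$ and of $\Sigma_t$ are at most $Ct^{-\eps}$. By \eqref{elliptic}, $\rho\in C^{0,\gamma+\eps}_{\rm loc}(\Omega)$.

Since $\eps$ can be taken arbitrarily small, iteration gives $\rho\in C^{0,\gamma}_{\rm loc}(\Omega)$ for every $\gamma<1$. Therefore $u,g,\Phi\in C^1(\Omega)$. By mollifying $K$ in the double integral and passing to the limit, we obtain $\mathcal B_\rho(\zeta)=\int\rho\,\zeta\cdot\nabla\Phi$ for $\zeta\in C_c^\infty(\Omega)$. Hence $\nabla\rho^m=\chi\rho\nabla\Phi$ in $\Omega$, and we divide by $\rho$.
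\end{proof}

\subsection{Radial symmetry}
\begin{proof}[\bf Proof of Theorem \ref{main1}]
For a chord $I$ of $\rho$ and a chord $J$ of $g$, let $K_J(x):=\int_JK(x-y)\,dy_1$, define $K_I$ likewise, and set
\[
\mathcal E(I,J):=(c_I-c_J)\big(K_J(I^-)-K_J(I^+)\big).
\]
On every line parallel to $e_1$ other than that of $J$ (and on the line of $J$ if $N=1$), $K_J$ is a finite, strictly decreasing function of $|x_1-c_J|$. So for almost every pair we have $\mathcal E(I,J)\ge0$, with equality only if $c_I=c_J$. This sign property is the one behind the symmetrization argument of \cite{CHVY}.

We have $\mathcal E(I,J)=-(c_I-c_J)\int_I\int_J\partial_1K(x-y)\,dy_1dx_1$. We insert
\[
c_I-c_J=(x_1-y_1)-(x_1-c_I)+(y_1-c_J)
\]
and integrate the last two terms by parts, obtaining
\begin{equation}\label{pair}
\begin{split}
\mathcal E(I,J)={}&-\int_I\int_J(x_1-y_1)\,\partial_1K(x-y)\,dy_1dx_1\\
&+\int_I\Big(\frac{K_J(I^-)+K_J(I^+)}2-K_J\Big)dx_1+\int_J\Big(\frac{K_I(J^-)+K_I(J^+)}2-K_I\Big)dy_1.
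\end{split}
\end{equation}
For $N=1$ this is justified by replacing $|z|$ with $(z^2+\eps^2)^{1/2}$ in $K$ and letting $\eps\to0$.

Note that $\int K_J\,d\nu_g=\Phi$ and $\int K_I\,d\nu_\rho=u$. If $I$ has height $h$, its closure lies in $\Omega$, so Lemma \ref{lm:reg} gives $\chi(\Phi(I^\pm)-\Phi)=m'(h^{m-1}-\rho^{m-1})\le0$ on $I$. If $J$ has height $h$, then $u(J^\pm)-u=h^{p-1}-g^{p-1}\le0$ on $J$. Hence each term in \eqref{pair} is $\nu_\rho\otimes\nu_g$-integrable, with integral at most $C\int u^q$ in absolute value. Since
\[
\int_0^\rho m'(h^{m-1}-\rho^{m-1})\,dh=-\rho^m,\qquad\int_0^g(h^{p-1}-g^{p-1})\,dh=-\frac{u^q}q,
\]
we arrive at
\[
\chi\iint\mathcal E(I,J)\,d\nu_\rho(I)\,d\nu_g(J)=-\mathcal T_\rho(x_1e_1)=0.
\]
Thus almost all chords of $\rho$ have the same midpoint coordinate $c$. In other words, $\rho(\cdot,x')$ is a nonincreasing function of $|x_1-c|$ for every $x'$.

The same is true in every direction. Put the origin on the $N$ symmetry hyperplanes normal to the coordinate axes, so that $\rho$ is even. If $\rho$ is symmetric about $\{x\cdot e=c\}$, it is then also symmetric about $\{x\cdot e=-c\}$. As a nonzero integrable function cannot be periodic, $c=0$. Therefore $\rho$ is radially nonincreasing, and so are $u$ and $\Phi$.

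Now $\Omega$ is connected, and $m'\rho^{m-1}=\chi\Phi-\mathcal Q$ in $\Omega$ for a constant $\mathcal Q$. If $\Omega$ is a ball, then $\mathcal Q=\chi\Phi|_{\partial\Omega}>0$. If $\Omega=\R^N$, then $\mathcal Q=0$. This gives the equation in \eqref{EL}, and multiplying by $\rho$ we get $\mathcal Q\|\rho\|_1=\chi\int u^q-m'\int\rho^m$. Finally,
\[
0=\mathcal T_\rho(x)=N\int\rho^m-\frac{\chi\kappa}q\int u^q,\qquad\frac{Nq}\kappa=p_s^*.
\]
This yields the value of $\mathcal Q$, whose sign gives the remaining statements.
\end{proof}

\section{Confinement of the mass}

From now on $m>m_c$. A function of one variable is also regarded as a function of $x\in\R^N$ through $x_1$.

\subsection{The force across a hyperplane}
For a convex $\phi\in C^2(\R)$ with bounded $\phi''$ we define
\[
\mathcal A_\phi(x):=\int\big(\phi'(x_1)-\phi'(c_J)\big)\big(K(x-J^+)-K(x-J^-)\big)\,d\nu_g(J).
\]
The integrand is nonnegative, as both factors have the sign of $x_1-c_J$.

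\begin{lemma}[Attraction]\label{lm:attraction}
For $\rho\in L^1_+\cap L^m$ we have $\mathcal B_\rho(\nabla\phi)\le-\int\rho\,\mathcal A_\phi$.
\end{lemma}
\begin{proof}
Let $J$ be a chord of $g$ at height $h$. For a.e. $x$, an integration by parts gives
\begin{multline*}
\int_J(\phi'(x_1)-\phi'(y_1))\,\partial_1K(x-y)\,dy_1=-\big(\phi'(x_1)-\phi'(c_J)\big)\big(K(x-J^+)-K(x-J^-)\big)\\
+\sum_\pm|\phi'(J^\pm)-\phi'(c_J)|\,K(x-J^\pm)-\int_J\phi''(y_1)K(x-y)\,dy_1.
\end{multline*}
Since $u(J^\pm)\le h^{p-1}$, the integral of the second line against $\rho$ is at most $\int_J\phi''(h^{p-1}-g^{p-1})\,dy_1$. The $\nu_g$-integral of this quantity is $-\frac1q\int\phi''u^q$, which cancels the last term of $\mathcal B_\rho(\nabla\phi)$.
\end{proof}

\begin{lemma}[Short chords]\label{lm:chords}
Let $\rho\in\mathcal Y_1$ and $\int_{B_R(x_0)}\rho\ge\mu_0>0$. There are $c,C>0$, depending only on $N,s,p,\mu_0$, such that
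\[
\int_{\{J\subset B_{CR}(x_0)\}}|J|\,d\nu_g(J)\ge c\,R^{N-s-\kappa}.
\]
\end{lemma}
\begin{proof}
On $B_R(x_0)$ we have $u\ge2t$, with $t=c\mu_0R^{s-N}$. The weak type HLS inequality gives $|\{u>t\}|\le CR^N$. Let $t^{q-1}<h<(2t)^{q-1}$. Each line parallel to $e_1$ that meets $B_{R/2}(x_0)$ carries a chord at height $h$ which meets this ball and has length at least $R$. For at least half of these lines the length is at most $CR$. So the integral is at least $cR^Nt^{q-1}$, and $(N-s)(q-1)=\kappa+s$.
\end{proof}

\subsection{The pressure on a hyperplane}
We now fix
\[
\phi(z):=\log(2\cosh z),\qquad\eta:=\phi''=\cosh^{-2},\qquad\Theta(z):=z-\log(1+z).
\]
Then $\phi=|\cdot|\ast\eta/2$, $0\le\phi-|z|\le\eta\le4e^{-2|z|}$, $|\eta'|\le2\eta$ and $|\eta''|\le4\eta$. The function $\Theta'(z)=z/(1+z)$ is concave and bounded by $\min\{1,z\}$. For $\theta_0>0$ we introduce the corrected moment
\[
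\mathcal L(\rho):=\int\phi\,\rho\,dx+8\int_0^{\theta_0}\!\!\int\eta\,\Theta(P_\theta\rho)\,dx\,d\theta.
\]
The time derivative of the first term contains the pressure $\int\eta\rho^m$. The second term replaces it by a multiple of $\int\eta\rho$.

\begin{proposition}\label{prop:local}
There are $\theta_0\in(0,1/128]$, $\chi_0\in(0,1)$ and $C>0$, depending only on $N,s,p,m$, with the following property. Let $n\ge1$, and let $R$ be large enough in terms of $n,N,s,p,m$. Suppose that for all $t\in[t_1,t_2]$ a weak solution $\rho=\rho_t$ satisfies
\begin{equation}\label{hyp}
\int_{|x_1|\le2R}\rho\le R^{-1/2},\qquad\|\rho\|_1+\|\rho\|_m\le R^n,\qquad\chi\,\mathcal N^{q-1}\le\chi_0,
\end{equation}
where $\mathcal N:=1+\int_{|x_1|>2R}|x_1|^{-\beta}\rho$. Then
\[
\mathcal L(\rho_{t_2})-\mathcal L(\rho_{t_1})\le\int_{t_1}^{t_2}\Big(-\frac\chi2\int\rho\,\mathcal A_\phi+C\int\eta\,\rho+e^{-R}\Big)dt.
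\]
\end{proposition}
\begin{proof}
Let $\mathcal L_\eps$ be defined as $\mathcal L$, with $\theta$ restricted to $(\eps,\theta_0)$. Then $\mathcal L_\eps\to\mathcal L$ as $\eps\to0$. The curve $t\mapsto P_\theta\rho_t$ is absolutely continuous in $L^1$, so by \eqref{weak}
\[
\frac d{dt}\mathcal L_\eps(\rho_t)=\mathcal T_{\rho_t}(\nabla\phi+8\nabla\psi),\qquad\psi:=\int_\eps^{\theta_0}P_\theta(\eta\,b_\theta)\,d\theta,\qquad b_\theta:=\Theta'(P_\theta\rho_t).
\]
We estimate this derivative at a fixed time, with constants independent of $\eps$ and $\theta_0$. We set $\mu:=\int\eta\rho$, and we write $\mathcal R$ for any term bounded by $CR^{Cn}e^{-2R}$. If $w>0$ is a weight with $|\nabla w|\le2w$, the explicit form of the heat kernel gives
\begin{equation}\label{weight}
w\,|P_\theta\varphi|+\sqrt\theta\,w\,|\nabla P_\theta\varphi|\le C\,P_{2\theta}(w|\varphi|),\qquad0<\theta\le1.
\end{equation}

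\smallskip\noindent
{\bf Step 1: the pressure.} By the concavity of $\Theta'$,
\[
\xi_\theta:=(\partial_\theta-\Delta)b_\theta=-\Theta'''(P_\theta\rho)\,|\nabla P_\theta\rho|^2\ge0.
\]
We compute
\[
\partial_\theta\big(P_\theta(\eta b_\theta)\big)=P_\theta\big(2\Delta(\eta b_\theta)-2\dv(b_\theta\nabla\eta)+b_\theta\Delta\eta+\eta\,\xi_\theta\big).
\]
Integrating in $\theta$ we obtain
\begin{equation}\label{laplacian}
2\Delta\psi=-P_\eps(\eta\,b_\eps)-S+E,
\end{equation}
where
\[
S:=\int_\eps^{\theta_0}P_\theta(\eta\,\xi_\theta)\,d\theta\ge0,\qquad E:=P_{\theta_0}(\eta\,b_{\theta_0})+\int_\eps^{\theta_0}P_\theta\big(2\dv(b_\theta\nabla\eta)-b_\theta\Delta\eta\big)\,d\theta.
\]
By \eqref{weight} with $w=1/\eta$, we have $|E|\le C\eta\,(\min\{1,P_{3\theta_0}\rho\}+\sqrt{\theta_0})$. On $\{|x_1|\le R\}$, \eqref{hyp} gives $P_{3\theta_0}\rho\le C\theta_0^{-N/2}(R^{-1/2}+R^ne^{-R^2})$. Hence $E\le\eta/8$ on this slab, if $\theta_0$ is small and then $R$ is large. As $\eps\to0$, $P_\eps(\eta b_\eps)\to\eta\,\Theta'(\rho)$ boundedly and in $L^1$. Distinguishing $\rho\ge1$ from $\rho<1$, we get
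\begin{equation}\label{step1}
\limsup_{\eps\to0}\int\rho^m\Delta(\phi+8\psi)\le\int\eta\,\rho^m\Big(\frac32-4\Theta'(\rho)\Big)+\mathcal R\le-\frac12\int\eta\,\rho^m+2\mu+\mathcal R.
\end{equation}
The integral on the left is at most $CR^{nm}$ for every $\eps$.

\smallskip\noindent
{\bf Step 2: second derivatives of $\psi$.} Fix $1<r<N/(sp)$ with $rm_c\le m$, and let $l=r'$. We claim that
\begin{equation}\label{step2}
\int\eta\,X^l\le C\mu,\qquad\mbox{where }X:=\frac{|\nabla\psi|+|D^2\psi|}\eta.
\end{equation}
Let $w=\eta^{1/l-1}$. Then $\|w\eta b_\theta\|_l^l\le\int\eta P_\theta\rho\le C\mu$. By \eqref{weight}, the $L^l$ norms of $w\psi$, $w\nabla\psi$, $wE$ and $wP_\eps(\eta b_\eps)$ are at most $C\mu^{1/l}$.

To bound $wS$, we test the equation $(\partial_\theta-\Delta)b_\theta=\xi_\theta$. Cutoff functions and the bound $0\le b_\theta\le1$ show that $\xi$ satisfies the hypothesis of \eqref{carleson}. Testing with $\eta$ gives $\int_0^{\theta_0}\!\int\eta\,\xi_\theta\le C\mu$. So for $\varphi\ge0$, by \eqref{weight}, H\"older's inequality and \eqref{carleson},
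\[
\int wS\varphi\le C\int_0^{\theta_0}\!\!\int\eta^{1/l}\,(P_{2\theta}\varphi)\,\xi_\theta\le C\mu^{1/l}\|\varphi\|_r.
\]
Since $|\nabla w|+|D^2w|\le Cw$, \eqref{laplacian} now yields $\|\Delta(w\psi)\|_l\le C\mu^{1/l}$. The Calder\'on-Zygmund inequality gives \eqref{step2}. Let $X^*$ be the maximal function of $X$ over balls of radius at most $4$. Then \eqref{step2} also holds for $X^*$, because $\eta^{1/l}X^*\le C\,\mathsf M(\eta^{1/l}X)$.

\smallskip\noindent
{\bf Step 3: short range forces.} Split $K=K_0+K_1$ with $\delta=1$, and let $V:=\nabla K_1\ast g$. We use \eqref{farpart} and subtract $\frac1q\int\dv(u_1^q\nabla\psi)=0$. This shows that $\mathcal B_\rho(\nabla\psi)-\int\rho\,V\cdot\nabla\psi$ is the sum of the double integral with kernel $K_0$ and of
\[
\int(u^{q-1}-u_1^{q-1})\,\nabla u_1\cdot\nabla\psi+\frac1q\int(u^q-u_1^q)\,\Delta\psi.
\]
We have $|\nabla u_1|\le Cu$ and $(u^{q-1}-u_1^{q-1})u+u^q-u_1^q\le Cg\,u_0$. Setting $Y:=\rho\,K_0\ast g+g\,u_0$ and using \eqref{maximal}, we find
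\[
\chi\Big|\mathcal B_\rho(\nabla\psi)-\int\rho\,V\cdot\nabla\psi\Big|\le C\int\eta\,X^*\chi Y\le C\mu+C\int\eta\,(\chi Y)^r.
\]
By \eqref{hls}, the region $\{|x_1|>R\}$ contributes a term $\mathcal R$. On $\{|x_1|\le R+2\}$ we have $u_1\le C\mathcal N$, because $\beta\le N-s$. Therefore, on $\{|x_1|\le R\}$,
\[
\chi Y\le C\chi_0\big(\rho\,K_0\ast u_0^{q-1}+u_0^q+\rho+u_0\big).
\]
On a slab $\{|x_1-j|\le1\}$, with $j\in\mathbb Z$ and $|j|\le R$, the right hand side depends only on $\rho\,1_{\{|x_1-j|\le5\}}$. This function has mass at most $1$. We apply \eqref{hls} to it, use $K_0\in L^1$ for the last term, and sum over $j$ with weights $\eta(j)$. Since $\rho^r+\rho^{rm_c}\le2(\rho+\rho^m)$, we obtain
\begin{equation}\label{step3}
\chi\Big|\mathcal B_\rho(\nabla\psi)-\int\rho\,V\cdot\nabla\psi\Big|\le C\mu+C\chi_0\int\eta\,\rho^m+\mathcal R.
\end{equation}

\smallskip\noindent
{\bf Step 4: long range forces.} The field $\chi V$ need not be small, and we absorb its effect in $\mathcal A_\phi$. We have
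\[
|V\cdot e_1|+|\nabla V|\le CU,\qquad U(x):=\int(1+|x_1-y_1|)\,\langle x-y\rangle^{s-N-2}g(y)\,dy,
\]
and $U(x)\le Ce^{|x-y|}U(y)$. It follows that $|\dv P_\theta(\rho V)-V\cdot\nabla P_\theta\rho|\le CP_{2\theta}(\rho U)$. Moreover,
\[
\Big|\int\eta\,b_\theta\,V\cdot\nabla P_\theta\rho\Big|=\Big|\int\Theta(P_\theta\rho)\dv(\eta V)\Big|\le C\int\eta\,\rho\,U.
\]
Hence
\begin{equation}\label{step4}
\Big|\int\rho\,V\cdot\nabla\psi\Big|=\Big|\int_\eps^{\theta_0}\!\!\int\eta\,b_\theta\dv P_\theta(\rho V)\Big|\le C\theta_0\int\eta\,\rho\,U.
\end{equation}
We estimate $U(x)$ chord by chord. Suppose first that $|y_1-x_1|\ge1$ on a chord $J$ of $g$. Its contribution is at most
\[
C\int_J|\partial_1K(x-y)|\,dy_1=C\,|K(x-J^+)-K(x-J^-)|,
\]
while $|\phi'(x_1)-\phi'(c_J)|\ge e^{-2}\eta(x)$. For any other chord, setting $T:=\{y:|y_1-x_1|\le2\}$, either $J\subset T$ or $|J\cap T|\ge1$. The integral of the kernel of $U$ over a whole line is at most $C\langle x'-y'\rangle^{s-N}$. So in both cases the contribution is at most $C\int_{J\cap T}\langle x-y\rangle^{s-N}dy_1$. By H\"older's inequality,
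\[
\eta(x)\,U(x)\le C\mathcal A_\phi(x)+C\eta(x)\,\|u\|_{L^q(T)}^{q-1}.
\]
Let $|x_1|\le R$. Since $\|K_1(\cdot-z)\|_{L^q(T)}\le C\langle z_1-x_1\rangle^{-\beta}$, Minkowski's inequality gives $\|u_1\|_{L^q(T)}\le C\mathcal N$. By \eqref{hls}, $\|u_0\|_{L^q(T)}^{q-1}\le C+C\int_{|y_1-x_1|\le4}\rho^{m_c}$. We integrate against $\rho$, recalling that the slab $\{|x_1|\le R\}$ has mass at most $1$, and get
\begin{equation}\label{step4b}
\chi\int\eta\,\rho\,U\le C\chi\int\rho\,\mathcal A_\phi+C\mu+C\chi_0\int\eta\,\rho^m+\mathcal R.
\end{equation}

We finally combine Lemma \ref{lm:attraction} with \eqref{step1}, \eqref{step3}, \eqref{step4} and \eqref{step4b}. This gives
\[
\limsup_{\eps\to0}\mathcal T_\rho(\nabla\phi+8\nabla\psi)\le-(1-C\theta_0)\,\chi\int\rho\,\mathcal A_\phi-\Big(\frac12-C\chi_0\Big)\int\eta\,\rho^m+C\mu+\mathcal R.
\]
We take $\theta_0$ and $\chi_0$ small and $R$ large. The derivatives of $\mathcal L_\eps(\rho_t)$ are then bounded above uniformly in $\eps$ and $t$, and Fatou's lemma concludes the proof.
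\end{proof}

\subsection{A barrier for the convex moments}
We assume \eqref{H1} or \eqref{H2}. Dividing $\rho$ by $M$ changes only $\chi$ and the time scale, so we take $M=1$. Let
\[
k:=\kappa\quad\mbox{under \eqref{H1}},\qquad k:=N-s\quad\mbox{under \eqref{H2}}.
\]
Given a large $L$ and $a\in\R$, we set
\[
d=d(a):=\sqrt{L^2+a^2},\quad f:=d''(a)=\frac{L^2}{d^3},\quad\ell:=d^{1-\lambda},\quad R:=d^\gamma,\quad\sigma:=\frac{R^2\ell^{1-N}}d.
\]
The function $d$ will be the barrier, while $\ell$ and $\sigma$ are local units of length and density. Constants below do not depend on $L$ or $a$.

\begin{lemma}[Choice of the scales]\label{lm:scales}
There are $\lambda,\gamma>0$ such that, as $d\to\infty$,
\begin{equation}\label{scales}
\sigma^{m-1}d^k\to0,\qquad\sigma^{q-m}\ell^{sq}\big(d^{\lambda(1-\beta)_+}\log d\big)^{q-1}\to0.
\end{equation}
\end{lemma}
\begin{proof}
It is enough to make both powers of $d$ negative for $\gamma=0$. With
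\[
\omega:=N(m-1)-k-\lambda(N-1)(m-1),
\]
the two exponents are $-\omega$ and
\[
\omega+k-\kappa+\lambda q(\beta-1)+\lambda(q-1)(1-\beta)_+.
\]
Under \eqref{H1} the second one is $\omega-\lambda(1-\beta)$. Since $N(m-1)>\kappa$, we can choose $\lambda>0$ with $\omega=\lambda(1-\beta)/2$.

Under \eqref{H2} we have $N\ge2$ and $\beta\ge1$, and the middle inequality reads
\[
k\Big(N-1-\frac{q(\beta-1)}{m-1}\Big)-sq<0.
\]
The bracket is nondecreasing in $m$ and equals $sq/\kappa$ at $m=m_c$. So $k<\kappa<N(m-1)$, and $\omega$ vanishes at some $\lambda_*>0$. At $\lambda=\lambda_*$ the second exponent is the left hand side above divided by $N-1$. We take $\lambda$ slightly below $\lambda_*$.
\end{proof}

For a unit vector $e$, choose an orthogonal map $O$ with $Oe_1=e$, and let $\tilde\rho(x):=\sigma^{-1}\rho(ae+\ell Ox)$. Define
\[
F_\rho(e,a):=\int|x\cdot e-a|\,\rho,\qquad G_\rho(e,a):=\sigma\ell^{N+1}\mathcal L(\tilde\rho),\qquad\mu:=\int\eta\Big(\frac{x\cdot e-a}\ell\Big)\rho.
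\]
The value of $G_\rho$ does not depend on $O$. From $\phi=|\cdot|\ast\eta/2$ and $P_\theta\eta\le2\eta$ for $\theta\le\theta_0$, we get
\begin{equation}\label{FG}
0\le G_\rho(e,a)-\frac12\int\eta(z)F_\rho(e,a+\ell z)\,dz\le\frac{\ell\mu}8,\qquad F_\rho\le G_\rho\le F_\rho+2\ell\mu.
\end{equation}
For $\rho\in\mathcal Y_1$ we have $\int(x\cdot e-a)_\pm\rho=\frac12(F_\rho(e,a)\mp a)$. Using this in the coordinate directions, together with $d(a)-|a|\le L^2/(2|a|)$, we see that
\begin{equation}\label{tail}
F_\rho\le d\ \mbox{ everywhere}\quad\Longrightarrow\quad\int_{|x|>r}|x|\,\rho\le\frac{CL^2}r\quad\mbox{for every }r>0.
\end{equation}

\begin{lemma}[Near a contact point]\label{lm:contact}
Let $\rho\in\mathcal Y_1$ satisfy $\mathcal F(\rho)\le\mathcal F(\rho_0)$ and $F_\rho\le d$ everywhere. Suppose that $G_\rho(e_1,a)\ge d-f\ell^2$ for some $a$, and let $\phi_a(z):=\ell\,\phi((z-a)/\ell)$. If $L$ is large, then
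\begin{equation}\label{contact}
\mu\le Cf\ell,\qquad\int_{|x_1-a|\le r}\rho\le\frac{Cr}d\quad\mbox{for all }r\ge\ell,\qquad\int\rho\,\mathcal A_{\phi_a}\ge cf\,d^{-k}.
\end{equation}
\end{lemma}
\begin{proof}
Let $H:=d(\cdot)-F_\rho(e_1,\cdot)\ge0$ and $Z:=\frac12\int\eta(z)H(a+\ell z)\,dz$. We have $d''(a+\ell z)\le8f$ for $|z|\le d^\lambda/2$, and $d''\le1\le fd^3$ everywhere. Thus $d''(a+\ell z)\le Cf\langle z\rangle^{3/\lambda}$. Taylor's formula and \eqref{FG} give
\[
Z\le Cf\ell^2+\ell\mu/8.
\]
The second derivative of $F_\rho(e_1,\cdot)$ is twice the first marginal of $\rho$, so
\[
2\ell\mu=\ell^2\int\eta(z)\,d''(a+\ell z)\,dz-\int\eta''(z)H(a+\ell z)\,dz\le Cf\ell^2+8Z.
\]
Together these give $Z+\ell\mu\le Cf\ell^2$, which contains the first claim. They also provide $a_0$ with $|a_0-a|\le\ell$ and $H(a_0)\le Cf\ell^2$.

For $\ell\le r\le d/16$ we deduce
\[
4r\int_{|x_1-a_0|\le2r}\rho\le F_\rho(e_1,a_0+4r)+F_\rho(e_1,a_0-4r)-2F_\rho(e_1,a_0)\le Cfr^2.
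\]
As $f\le1/d$, this gives the second claim, which is trivial for $r>d/16$.

Next we find mass on both sides of the hyperplane. For $L$ large,
\[
\int(x_1-a_0)_\pm\,\rho\ge\tfrac12\big(d(a_0)-|a_0|-H(a_0)\big)\ge cfd^2.
\]
The slab $\{|x_1-a|\le\ell\}$ contributes at most $C\ell\mu\le Cf\ell^2$ to this integral. By \eqref{tail}, the complement of $B_{C_1d}$ contributes at most $Cfd^2/C_1$. So for a large constant $C_1$,
\[
\int_{E_\pm}|x_1-a|\,\rho\ge cfd^2,\qquad E_\pm:=B_{C_1d}\cap\{\pm(x_1-a)\ge\ell\}.
\]

We also have, for some constant $C_2$,
\[
\int_{\{J\subset B_{C_2d}\}}|J|\,d\nu_g\ge c\,d^{N-s-k}.
\]
Under \eqref{H1} this is Lemma \ref{lm:chords} for a ball $B_{Cd}$, which has mass at least $1/2$ by \eqref{tail}. Under \eqref{H2} we have $\chi\int u^q\ge q|\mathcal F(\rho_0)|$. By Lemma \ref{lm:cont}, some ball $B_1(x_0)$ has mass at least a fixed $\mu_0>0$. Then $|x_0|\le CL$ by \eqref{tail}, and we apply Lemma \ref{lm:chords} to this ball.

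Let $J\subset B_{C_2d}$. If $c_J\le a$ and $x\in E_+$, then $\phi_a'(x_1)-\phi_a'(c_J)\ge\tanh1$, and
\[
K(x-J^+)-K(x-J^-)\ge c\,d^{s-N-2}\big(|x-J^-|^2-|x-J^+|^2\big)\ge c\,d^{s-N-2}\,|J|\,|x_1-a|.
\]
If $c_J>a$, we use $E_-$ in the same way. Integrating in $x$ and $J$ gives the third claim.
\end{proof}

\begin{proposition}[Confinement]\label{prop:barrier}
If $L$ is large enough, every weak solution starting from $\rho_0$ satisfies
\[
\int|x\cdot e-a|\,\rho_t\,dx\le\sqrt{L^2+a^2}\qquad\mbox{for all }t\ge0,\ |e|=1,\ a\in\R.
\]
\end{proposition}
\begin{proof}
By \eqref{FG}, it suffices to prove $G_{\rho_t}<d$. From \eqref{FG} and the decay of $\eta$ we get
\[
G_\rho(e,a)-|a|\le\begin{cases}\displaystyle\int|x|\rho+CL^{1-\lambda}&\mbox{if }|a|\le L,\\[2mm]
\displaystyle\frac C{|a|}\Big(1+\int_{|x|>|a|/2}|x|^2\rho\Big)&\mbox{if }|a|\ge L,\end{cases}
\]
whereas $d-|a|\ge L^2/(3\max\{L,|a|\})$. So for large $L$ we have $G_{\rho_0}<d$ everywhere. The curve $\rho_t$ is $W_2$-continuous. Hence $G_{\rho_t}(e,a)$ is jointly continuous, and second moments are uniformly integrable on bounded time intervals. On each such interval, $G_{\rho_t}<d$ for all large $|a|$.

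If the claim fails, there is therefore a first time $t_2>0$ at which $G_{\rho_{t_2}}(e,a)=d(a)$ for some $e$ and $a$. We may assume $e=e_1$. By continuity, Lemma \ref{lm:contact} applies at this $a$ for all $t$ in some interval $[t_1,t_2]$ with $t_1<t_2$.

In the time variable $\sigma^{m-1}\ell^{-2}t$, the density $\tilde\rho$ is a weak solution of \eqref{evolution} with $\chi$ replaced by $\tilde\chi:=\chi\sigma^{q-m}\ell^{sq}$. By \eqref{contact},
\[
\int_{|x_1|\le r}\tilde\rho\le CR^{-2}\min\{r,d^\lambda\}\qquad\mbox{for }r\ge1.
\]
This gives the first condition in \eqref{hyp}. A dyadic sum also gives $\mathcal N\le Cd^{\lambda(1-\beta)_+}\log d$, so the third condition follows from \eqref{scales}. The second holds with a fixed $n$, because $\|\rho_t\|_m$ is bounded and $\sigma,\ell,R$ are powers of $d$.

We apply Proposition \ref{prop:local} to $\tilde\rho$ and return to the original variables. Then $G_{\rho_{t_2}}(e_1,a)-G_{\rho_{t_1}}(e_1,a)$ is at most the integral over $[t_1,t_2]$ of
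\[
-\frac\chi2\int\rho\,\mathcal A_{\phi_a}+C\sigma^{m-1}\frac\mu\ell+\sigma^m\ell^{N-1}e^{-R}\le f\,d^{-k}\big(-c+C\sigma^{m-1}d^k+d^Ce^{-d^\gamma}\big).
\]
Since $d\ge L$, this is negative for large $L$, by \eqref{scales}. So $G_{\rho_{t_1}}(e_1,a)>d(a)$, which contradicts the choice of $t_2$.
\end{proof}

\section{Existence and the limit $t\to+\infty$}

\begin{lemma}[Compactness]\label{lm:compact}
Let $(\rho_n)$ be bounded in $L^1_+\cap L^m$ and narrowly convergent to $\rho$. Assume that $|\mathcal T_{\rho_n}(\zeta)|\le C\|\zeta\|_\infty$ for all $n$ and $\zeta$. Then $\rho_n\to\rho$ in $L^1\cap L^m$, and $\mathcal T_{\rho_n}(\zeta)\to\mathcal T_\rho(\zeta)$ for every $\zeta\in C_c^\infty$.
\end{lemma}
\begin{proof}
Fix $1<r<N/(sp)$ with $rm_c<m$ and $r'>N$. Let $\eps\in(0,s)$ be so small that $1/\alpha:=1/(qr)+(s-\eps)/N\ge1/m$. We split the double integral in $\mathcal B_{\rho_n}(\zeta)$ at $|x-y|=\delta<1$. The far part is at most $C\delta^{-1}\|\zeta\|_\infty$. In the near part we use \eqref{maximal} and $K(z)\le C\delta^\eps|z|^{s-\eps-N}$. The HLS inequality then bounds it by $C\delta^\eps\|\nabla\zeta\|_{r'}\|\rho_n\|_\alpha\|g_n\|_{pr}\le C\delta^\eps\|\nabla\zeta\|_{r'}$.

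With $\Pi_n:=\rho_n^m+\frac\chi qu_n^q$, the fields \eqref{testfield} give
\[
\|\Pi_n-P_\theta\Pi_n\|_r\le C\delta^{-1}\theta^{\frac12-\frac N{2r'}}+C\delta^\eps.
\]
As $(\Pi_n)$ is bounded in $L^1$, it is bounded in $L^r$ and precompact in $L^r_{\rm loc}$. By Lemma \ref{lm:cont}, every subsequence of $(\rho_n)$ has a further subsequence converging a.e. Tightness and the bound in $L^{mr}$ give convergence to $\rho$ in $L^1\cap L^m$. Since also $g_n\to g$ in $L^p$, the HLS inequality yields the convergence of $\mathcal T_{\rho_n}(\zeta)$.
\end{proof}

\begin{proposition}[Existence]\label{prop:existence}
Let $m>m_c$ and let $\rho_0\in\mathcal Y_M$ have finite second moment. The JKO scheme for $\mathcal F$ starting from $\rho_0$ has limit curves, and each of them is a weak solution.
\end{proposition}
\begin{proof}
Given $\tau>0$ and $\rho^0=\rho_0$, let $\rho^j$ minimize $\mathcal F+W_2^2(\cdot,\rho^{j-1})/(2\tau)$ among densities of mass $M$. Minimizers exist by Lemmas \ref{lm:hls} and \ref{lm:cont}. Let $X_\eps=\mathrm{id}+\eps\zeta$. A change of variables gives
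\[
\int\big(K\ast(X_\eps)_\#\rho\big)^q=\int\Big(\int K(X_\eps(y)-X_\eps(x))\,\rho(x)\,dx\Big)^q\det\nabla X_\eps(y)\,dy.
\]
By dominated convergence, the derivative of $\mathcal F((X_\eps)_\#\rho)$ at $\eps=0$ is $-\mathcal T_\rho(\zeta)$. Let $T^j$ be the optimal map from $\rho^j$ to $\rho^{j-1}$, and $v^j=(\mathrm{id}-T^j)/\tau$. Minimality gives
\[
\mathcal T_{\rho^j}(\zeta)=\int\rho^jv^j\cdot\zeta,\qquad\sum_j\tau\int\rho^j|v^j|^2\le2\big(\mathcal F(\rho_0)-\inf\mathcal F\big).
\]
By the usual compactness argument \cite[Section 11.1]{AGS}, along a subsequence the piecewise constant interpolants satisfy $\rho^\tau_t\to\rho_t$ narrowly for every $t$, and $\rho^\tau v^\tau\to\rho v$ in distributions. The limit solves the continuity equation, with $\int_0^\infty\!\int\rho|v|^2<\infty$.

Let $D^\tau(t)=\int\rho_t^\tau|v_t^\tau|^2$. By Lemma \ref{lm:compact}, $\|\rho^\tau_t-\rho_t\|_m\,1_{\{D^\tau(t)\le A\}}\to0$ for all $t$ and $A$, while $|\{D^\tau>A\}|\le C/A$. So, along a further subsequence, $\rho^\tau_t\to\rho_t$ in $L^1\cap L^m$ for a.e. $t$. This gives \eqref{weak} by dominated convergence. The energy inequality follows from its discrete version and the lower semicontinuity of $\mathcal F$.
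\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Existence is Proposition \ref{prop:existence}, and \eqref{confinement} follows from Proposition \ref{prop:barrier} and \eqref{tail}.

Let $t_n\to+\infty$. By \eqref{confinement}, along a subsequence $\rho_{t_n}$ converges narrowly to some $\bar\rho\in\mathcal Y_M$. Since $\int_0^\infty\!\int\rho|v|^2$ is finite, we can choose $t_n'\in(t_n-1,t_n)$ at which \eqref{weak} and the energy inequality hold, and such that $\int\rho_{t_n'}|v_{t_n'}|^2\to0$. For the same reason $W_2(\rho_{t_n'},\rho_{t_n})\to0$. Lemma \ref{lm:compact} shows that $\rho_{t_n'}\to\bar\rho$ in $L^1\cap L^m$ and that $\mathcal T_{\bar\rho}=0$. Thus $\bar\rho\in\mathcal S_M$.

Finally, $\mathcal F(\rho_{t_n})\le\mathcal F(\rho_{t_n'})\to\mathcal F(\bar\rho)$. By Lemma \ref{lm:cont}, this implies $\limsup_n\|\rho_{t_n}\|_m\le\|\bar\rho\|_m$. Hence $\rho_{t_n}\to\bar\rho$ in $L^m$, and in $L^1$ by tightness. As the sequence $(t_n)$ was arbitrary, \eqref{convergence} follows.
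\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BM1} F. Bozzola, E. Mainini, Equilibria of aggregation-diffusion models with nonlinear potentials, arXiv preprint, August 2025.
\bibitem{BM2} F. Bozzola, E. Mainini, Global existence for aggregation diffusion models with nonlinear field interactions, arXiv:2612.07451.
\bibitem{Br} F. Brock, Continuous Steiner-symmetrization, Math. Nachr. 172 (1995).
\bibitem{CCH} V. Calvez, J. A. Carrillo, F. Hoffmann, Uniqueness of stationary states for singular Keller-Segel type models, arXiv:1905.07788.
\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, Invent. Math. 218 (2019).
\bibitem{CHMV} J. A. Carrillo, F. Hoffmann, E. Mainini, B. Volzone, Ground states in the diffusion-dominated regime, Calc. Var. Partial Differential Equations 57 (2018), 127.
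\bibitem{CGHMV} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini, B. Volzone, Uniqueness of entire ground states for the fractional plasma problem, Calc. Var. Partial Differential Equations 59 (2020), 195.
\bibitem{DYY} M. G. Delgadino, X. Yan, Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, Comm. Pure Appl. Math. 75 (2022).
\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996).
\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker-Planck equation, SIAM J. Math. Anal. 29 (1998).
\bibitem{KY} I. Kim, Y. Yao, The Patlak-Keller-Segel model and its variations: properties of solutions via maximum principle, SIAM J. Math. Anal. 44 (2012).
\bibitem{MH} V. G. Maz'ya, V. P. Havin, Non-linear potential theory, Russian Math. Surveys 27 (1972).
\bibitem{Shu1} R. Shu, Equilibration of aggregation-diffusion equations with weak interaction forces, arXiv:2003.04230.
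\bibitem{Shu2} R. Shu, Tightness of radially-symmetric solutions to 2D aggregation-diffusion equations with weak interaction forces, arXiv:2006.01955.
\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
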